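\documentclass[a4paper]{article}
\usepackage[authoryear]{natbib}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\V}{\mathcal{V}_{\cap,k}}
\newcommand{\HH}{\mathcal{H}^\alpha(C_H)}
\newcommand{\dia}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\Vert #1\Vert_\infty}

\begin{document}

\title{Necessary and sufficient conditions for confidence bands\\
based on centered purely random forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
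\maketitle

\begin{abstract}
We determine when the uniform confidence band of Neumeyer, Rabe and Trabs for
centered purely random forests keeps its level. For every such forest we prove
asymptotically exact coverage under weaker conditions on the depth, the subsample
size, the error moments and the number of trees. For the uniform and the
Ehrenfest forest we find conditions on the first three of these which are
necessary and sufficient. For the Ehrenfest forest and $\alpha$-H\"older functions
on $[0,1]^p$, the critical number of moments is $2+p/\alpha$, endpoint included,
and polylogarithmically many trees suffice. We also construct a data-driven band
for an unknown design and heteroscedastic errors with any moment beyond the
second. It is valid for any number of trees and can attain the minimax width.
\end{abstract}

\section{Introduction}

A confidence band around a random forest can be trusted only if the depth of the
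trees, the size of the subsamples and the number of trees fit the sample size and
the noise. We work out what this requires for centered purely random forests. Our
main results are a confidence band theorem for all these forests and its converse
for the two standard examples. We also obtain a Gumbel law for the Gaussian
supremum that calibrates the band, and a band that is computed from the data.

Centered purely random forests are a simplification, due to \citet{Breiman2004},
of the algorithm of \citet{Breiman2001}. Cells are halved along coordinates that
are chosen without looking at the data. Their risk was studied by
\citet{Biau2012} and \citet{Klusowski2021}. Inference for forests has mostly been
pointwise, see \citet{Mentch2016}, \citet{Wager2018} and \citet{Peng2022}.
\citet{Mayala2025} proved a central limit theorem with explicit variance for
infinite forests with uniformly chosen split directions. Simultaneous inference
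at many points was developed by \citet{Song2019} and \citet{Ritzwoller2024}
through Gaussian approximations for U-statistics of growing order.

The closest work is \citet{NRT}, cited as NRT below; see also the thesis of
\citet{Rabe2025}. NRT introduced the rate optimal Ehrenfest forest and constructed
a band which covers the regression function on all of $[0,1]^p$ with asymptotic
probability at least $1-\beta$. Consider $n$ observations and $N$ Ehrenfest trees
of depth $k$, grown on subsamples of size $r$. The table compares their
conditions (NRT, Corollaries~4.2 and~4.4) with ours for the same band. Here $q$
is the number of finite error moments and $c_X$ bounds the design density from
below.

\begin{center}\small
\begin{tabular}{llll}
\toprule
 & NRT ($q$ even, $q\ge4$) & this paper (real $q>2$) & necessary\\
\midrule
depth & $2^{k(1+2\alpha/p)}\gg n(\log n)^2$ & $2^{k(1+2\alpha/p)}\gg n\log n$ & yes\\
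moments & $2^k\ll n^{1-2/q}(\log n)^{-5}$ & $2^k\lesssim n^{1-2/q}\log n$ & yes\\
subsamples & $2^{k(1+2/q)}(\log n)^2\ll r\le cn$, $c<1$ &
 $2c_Xr2^{-k}-\log(nk2^{-k})\to\infty$ & yes\\
trees & $N\gg2^kn(\log n)^2$ & $N\gg(\log n)^3\,n/r$ & up to logarithms\\
\bottomrule
\end{tabular}
\end{center}

\noindent
For uniformly chosen split directions we find the exact conditions as well. In
that case the right amount of undersmoothing is not the one suggested by the
expected cell diameter.

Bands based on extreme value limits go back to \citet{Smirnov1950} and
\citet{Bickel1973}. \citet{CCK2014} showed that anti-concentration and a
multiplier bootstrap can replace the limit law. Partitioning estimators were
treated by \citet{Cattaneo2020}, and histograms with heteroscedastic noise by
\citet{NRThist}. For general high-dimensional means, \citet{Kock2023} located the
moment threshold at which Gaussian critical values fail, and \citet{LouWu2017}
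avoided it by truncation. Our data-driven band combines truncation with the
multiplier bootstrap. Its minimax version adds a bound on the bias, as is done for
instance by \citet{Armstrong2018}.

Our proofs need no H\'ajek projection, because the average over all subsamples can
be computed exactly. The sharp conditions then come from two observations. The
few large errors affect only a small part of the feature space, where the
remaining noise stays far below the critical value. Moreover, the noise is nearly
independent across small cubes, which yields a formula for the coverage of a
biased band.

Sections~\ref{sec:model} and~\ref{sec:char} describe the forests.
Section~\ref{sec:bands} contains the band theorem and its converse, and
Section~\ref{sec:data} the data-driven band. The Gaussian supremum is analyzed in
Appendix~\ref{app:S}, the remaining proofs are in Appendix~\ref{app:proofs}, and
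Appendix~\ref{app:tools} states the inequalities that we use.

\medskip
\emph{Notation.} We write $[n]=\{1,\dots,n\}$, $\dia(A)$ for the Euclidean
diameter of a set and $\nm{\cdot}$ for the supremum norm on $[0,1]^p$. The
relations $a_n\lesssim b_n$, $a_n\ll b_n$ and $a_n\asymp b_n$ mean $a_n=O(b_n)$,
$a_n=o(b_n)$ and $a_n\lesssim b_n\lesssim a_n$. A sequence is \emph{negligible} if
it is $o((\log n)^{-a})$ for every $a>0$, in probability if it is random. We
abbreviate ``with probability tending to one'' by w.h.p. The standard normal
density and tail function are $\phi$ and $\bar\Phi$.

\section{Regression model and centered purely random forests}\label{sec:model}

We observe $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$, where
\[
Y=m(X)+\eps .
\]
The law $P$ of $X\in[0,1]^p$ has a density with $0<c_X\le f_X\le C_X$. Except in
Section~\ref{sec:data}, the error is centered and independent of $X$, with
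variance $\sigma^2>0$ and $\E|\eps|^q<\infty$ for some $q>2$. The law of
$(X,\eps)$ does not depend on $n$. For $\alpha\in(0,1]$ and $C_H>0$, the class
$\HH$ consists of the functions whose supremum norm and $\alpha$-H\"older
constant are at most $C_H$. All stochastic order statements are uniform in
$m\in\HH$.

A centered tree of depth $k$ arises from $[0,1]^p$ in $k$ rounds, in each of which
every cell is halved along one coordinate. The coordinates are determined by a
random element $\omega$ that is independent of the data. Let $A_k(x,\omega)$ be
the final cell containing $x$. Its \emph{shape} $S(x,\omega)\in\mathbb N_0^p$
counts the splits in each direction. Thus $A_k(x,\omega)=A_{S(x,\omega)}(x)$,
where $A_s(x)$ is the dyadic box with side lengths $2^{-s_1},\dots,2^{-s_p}$ that
contains $x$. We assume that
\[
\pi_s:=\P(S(x,\omega)=s)
\]
does not depend on $x$. NRT state this homogeneity coordinatewise and use it for
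the joint law.

Let $\omega_1,\dots,\omega_N$ be independent copies of $\omega$. Independently of
them and of the data, draw $I_1,\dots,I_N$ uniformly from the collection of all
$r$-element subsets of $[n]$, either with or without replacement. The
\emph{centered purely random forest} (CPRF) is
\[
\hat m_N(x):=\frac1N\sum_{j=1}^Nh_j(x),\qquad
h_j(x):=\frac1{\nu_j(x)}\sum_{i\in I_j}Y_i\,\I\{X_i\in A_k(x,\omega_j)\},
\]
where $\nu_j(x):=\#\{i\in I_j:X_i\in A_k(x,\omega_j)\}$ and $0/0:=0$. Drawing
$N=\binom nr$ subsets without replacement gives the complete U-statistic of NRT.
Their incomplete U-statistic is of this form conditionally on its number of trees.

The parameters $k,r,N$ depend on $n$. We write
\[
M:=2^k,\qquad\lambda:=n/M,\qquad\mu:=r/M,
\]
and assume throughout that for some $\gamma>0$
\begin{equation}\label{eq:standing}
n^\gamma\le M\le n^{1-\gamma}.
\end{equation}
In particular $k\asymp\log n$.

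In the \emph{uniform} CPRF each split direction is uniform on $[p]$, so that $\pi$
is a multinomial distribution. The \emph{Ehrenfest} CPRF of NRT selects the
directions by an urn scheme, whose parameters we keep fixed. The only property we
need is their Proposition~3.2: for a constant $C_E$,
\begin{equation}\label{eq:ehr}
\max_l|S_l(x,\omega)-k/p|\le C_E .
\end{equation}

\section{Characteristics of a centered purely random forest}\label{sec:char}

The noise level of the forest is governed by
\[
\V:=\E[\vol(A_k(x,\omega_1)\cap A_k(x,\omega_2))],\qquad
\kappa:=\frac1{M\V},\qquad v_n^2:=\frac{M^2\V}n=\frac1{\lambda\kappa}.
\]
The standard error of the infinite forest is of order $v_n$. Let $\bar\kappa$ be
the number of shapes with $\pi_s>0$. For the bias we use
\[
b_k:=\E[\dia(A_k(x,\omega))^\alpha],\qquad
\bar b_k:=\max_{\pi_s>0}\dia(A_s(x))^\alpha,\qquad
b_{k,N}:=\min\Big\{\bar b_k,\ b_k+\frac{k\bar b_k}{N\min(1,\mu)}\Big\}.
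\]
The exact undersmoothing condition will involve a further quantity,
\[
\tilde b_k^2:=\sum_{j\ge0}4^{-\alpha j}\,\P(S_1(x,\omega)\le j)^2 .
\]
We call a CPRF \emph{balanced} if for each $\delta>0$ there is $c>0$ such that
$\P(\max_l|S_l(x,\omega)-k/p|>\delta k)\le e^{-ck}$ for all large $k$.

\begin{lemma}[Characteristics of CPRFs]\label{lem:char}
Every CPRF satisfies $1\le\kappa\le\bar\kappa\le(k+1)^{p-1}$ and
$b_k\ge2^{-\alpha k/p}$. The Ehrenfest CPRF is balanced, with
\[
\bar\kappa\asymp1,\qquad b_k\asymp\bar b_k\asymp\tilde b_k\asymp2^{-\alpha k/p}.
\]
For $p\ge2$ the uniform CPRF is balanced and, with
$\varrho:=(p-1+2^{-\alpha})/p$,
\[
\kappa\asymp k^{(p-1)/2},\qquad b_k\asymp\varrho^k,\qquad
\tilde b_k\asymp k^{-1/4}\varrho^k .
\]
\end{lemma}

The proof is in Appendix~\ref{app:char}. The order of $\kappa$ for the uniform
CPRF is the one found by \citet{Mayala2025}.

\section{Confidence bands}\label{sec:bands}

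We first recall the band of NRT. Put
\[
K_k(x,z):=\sum_s\pi_s\frac{\I\{z\in A_s(x)\}}{P(A_s(x))},\qquad
\Psi_k(x):=\E[K_k(x,X)^2].
\]
The bounds on $f_X$ give $\Psi_k(x)/n\asymp v_n^2$ uniformly in $x$. Let $G$ be
the centered Gaussian process on $[0,1]^p$ with covariance
$(\Psi_k(x)\Psi_k(y))^{-1/2}\E[K_k(x,X)K_k(y,X)]$. For a fixed $\beta\in(0,1)$
let $c_k(\beta)$ be the $(1-\beta)$-quantile of $\mathbf S_k:=\nm G$. Let
$\hat\sigma$ be an estimator with
\begin{equation}\label{eq:sigma}
\hat\sigma^2-\sigma^2=o_\P(1/\log n).
\end{equation}
The coverage probability of the band is
\[
\Pi_n(m):=\P\Big(|\hat m_N(x)-m(x)|\le\hat\sigma c_k(\beta)\sqrt{\Psi_k(x)/n},
\ \forall x\in[0,1]^p\Big).
\]

\begin{theorem}[Asymptotic confidence band for CPRF]\label{thm:main}
Consider any CPRF with $1\le r\le n$ and assume
\begin{gather}
\sqrt k\,b_{k,N}/v_n\to0,\tag{B}\label{B}\\
\sqrt k\,e^{-c_Xr/2^k}/v_n\to0,\tag{E}\label{E}\\
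k^3\kappa n/(Nr)\to0,\tag{N}\label{N}\\
n^{2/q}\lesssim kn\V\ \text{ if the forest is balanced},\qquad
n^{2/q}\lesssim n\V/k\ \text{ otherwise}.\tag{T}\label{T}
\end{gather}
Then $\sup_{m\in\HH}|\Pi_n(m)-(1-\beta)|\to0$.
\end{theorem}

\begin{proof}[Sketch of the proof]
A random subsample of the observations in a cell has, on average, the mean of the
whole cell. Hence, given the data, the expected forest is a weighted mean of cell
means, up to the effect of empty cells. Since $\mathbf S_k$ is anti-concentrated
at scale $k^{-1/2}$, errors of size $o(v_n/\sqrt k)$ do not matter. Conditions
\eqref{B}, \eqref{E} and \eqref{N} make the bias, the effect of empty cells and
the Monte Carlo error that small. The moderate errors $\eps_i$ obey a
high-dimensional central limit theorem, and \eqref{T} prevents the large ones from
changing the supremum. The full proof is in Appendix~\ref{app:proofs}.
\end{proof}

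Theorem~\ref{thm:main} contains Theorem~4.1 and Corollary~4.4 of NRT. Those
results concern forests with at least $n$ trees. They assume $q=2\nu$ for an
integer $\nu\ge2$, $r\le cn$ with $c<1$, and
\[
b_k\log n\ll v_n,\qquad r\V\gg\mathcal N_k^{1/\nu}(\log n)^2,\qquad
n\V\gg n^{2/q}(\log n)^5,
\]
where $\mathcal N_k\ge2^k$ is the size of the common refinement of all possible
partitions. By Lemma~\ref{lem:char} the first and third condition imply
\eqref{eq:standing} and \eqref{T}. The second gives $\mu\gg(\log n)^2$ and hence
\eqref{E}. Then $N\ge n$ yields \eqref{N} and, with the first condition,
\eqref{B}.

We turn to the converse. Fix $q>2$ and $c_X\in(0,1]$. Call the law of $(X,\eps)$
\emph{admissible} if $X$ has a Lipschitz density $f_X\ge c_X$ and $\eps$ is
centered and independent of $X$ with $0<\E|\eps|^q<\infty$. For $c_X=1$ the design
is uniform.

\begin{theorem}[Necessary and sufficient conditions]\label{thm:iff}
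Let $p\ge2$ and consider the uniform or the Ehrenfest CPRF with $2^k\le r\le n$
and $N\ge n$, for instance the complete U-statistic with $2^k\le r<n$. Let
\eqref{eq:sigma} hold for every admissible law. The following are equivalent.
\begin{enumerate}
\item[(a)] For every admissible law,
$\liminf_n\inf_{m\in\HH}\Pi_n(m)\ge1-\beta$.
\item[(b)] For every admissible law, $\sup_{m\in\HH}|\Pi_n(m)-(1-\beta)|\to0$.
\item[(c)] $\sqrt k\,\tilde b_k/v_n\to0$, \ $\sqrt k\,e^{-c_Xr/2^k}/v_n\to0$ \
and \ $n^{2/q}\lesssim kn\V$.
\end{enumerate}
\end{theorem}

Inserting Lemma~\ref{lem:char} makes (c) explicit.

\begin{cor}[Ehrenfest CPRF]\label{cor:ehr}
For the Ehrenfest CPRF, (c) holds if and only if
\[
\frac{nk}{2^{k(1+2\alpha/p)}}\to0,\qquad
\frac{2c_Xr}{2^k}-\log\frac{nk}{2^k}\to\infty,\qquad
2^k\lesssim kn^{1-2/q}.
\]
Such $k$ and $r$ exist if and only if $q\ge2+p/\alpha$. Under these conditions the
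band is asymptotically exact for every design with $c_X\le f_X\le C_X$ and every
$N\gg(\log n)^3n/r$.
\end{cor}

\begin{proof}
The first and third condition force $p/(p+2\alpha)\le1-2/q$, that is
$q\ge2+p/\alpha$. For such $q$ take $2^k\asymp n^{p/(p+2\alpha)}\log n$ and
$r=\lfloor n/2\rfloor$. The last claim is Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}[Uniform CPRF]
For the uniform CPRF, (c) holds if and only if
\[
nk^{p/2}\Big(\frac{\varrho^2}2\Big)^k\to0,\qquad
\frac{2c_Xr}{2^k}-\log\frac{nk^{(p+1)/2}}{2^k}\to\infty,\qquad
2^kk^{(p-3)/2}\lesssim n^{1-2/q}.
\]
\end{cor}

Let us comment on the conditions. For Lipschitz functions of two variables the
Ehrenfest band needs four moments, whereas the conditions of NRT require six. For
the uniform CPRF the depth condition is weaker than $\sqrt k\,b_k/v_n\to0$. The
reason is that about $\sqrt k$ dyadic scales contribute to the bias, and at most
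points their contributions partly cancel. Corollary~\ref{cor:ehr} also shows that a
valid Ehrenfest band of this form has a radius of larger order than
$(\log n)^{(p+\alpha)/(p+2\alpha)}n^{-\alpha/(p+2\alpha)}$. It therefore cannot
reach the minimax rate $(\log n/n)^{\alpha/(p+2\alpha)}$ of \citet{Stone1982}.

\begin{remark}
Condition \eqref{N} is optimal up to a factor $k^4$. Suppose $\mu\to\infty$ and
$Nr\ll\kappa n/k$, and take Gaussian errors. At a fixed $x$, the weights of the
$Y_i$ in $\hat m_N(x)$ sum to $1-o_\P(1)$, and at most
$\sum_j\nu_j(x)=O_\P(N\mu)$ of them are nonzero. By the Cauchy--Schwarz inequality
the conditional standard deviation of $\hat m_N(x)$ is at least of order
$(N\mu)^{-1/2}\gg\sqrt k\,v_n$, so the coverage tends to zero. We do not determine
the exact power of $k$ in \eqref{N}, and we do not claim that \eqref{T} is
necessary for unbalanced forests.
\end{remark}

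NRT do not need, and do not derive, a limit law for $\mathbf S_k$. We use the
following one in the proofs. Put $u_k:=\sqrt{2k\log2}$.

\begin{prop}[Gumbel law]\label{prop:gumbel}
For every balanced CPRF, $c_k(\beta)/u_k\to1$ and
\[
\P\big(\mathbf S_k\le c_k(\beta)+y/u_k\big)\to(1-\beta)^{\exp(-y)},
\qquad y\in\mathbb R.
\]
\end{prop}

\section{A data-driven band for any number of trees}\label{sec:data}

The band above depends on $f_X$ and requires a constant error variance. We now
remove both restrictions, together with \eqref{E}, \eqref{N} and \eqref{T}. In
this section we assume only that, almost surely and for some $q>2$ and $c,C>0$,
\begin{equation}\label{eq:hetero}
\E[\eps\mid X]=0,\qquad\E[\eps^2\mid X]\ge c,\qquad\E[|\eps|^q\mid X]\le C.
\end{equation}
Let $J(x):=\{j:\nu_j(x)\ge1\}$ index the trees whose cell at $x$ is not empty, and
put
\[
w_i(x):=\frac1{\#J(x)}\sum_{j\in J(x)}
\frac{\I\{i\in I_j,\ X_i\in A_k(x,\omega_j)\}}{\nu_j(x)},\qquad
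\hat b(x):=\frac1{\#J(x)}\sum_{j\in J(x)}\dia(A_k(x,\omega_j))^\alpha.
\]
For $\tau>0$ let $Y_i^\tau:=\max(-\tau,\min(Y_i,\tau))$ and
\[
\tilde m(x):=\sum_iw_i(x)Y_i^\tau,\qquad
\hat\eps_i:=Y_i^\tau-\tilde m(X_i),\qquad
\hat v(x)^2:=\sum_iw_i(x)^2\hat\eps_i^2 .
\]
With independent standard normal $Z_i$, let $\hat c(\beta)$ be the
$(1-\beta)$-quantile of $\sup_x|\sum_iw_i(x)\hat\eps_iZ_i|/\hat v(x)$ given the
data and the trees. If one of these quantities is undefined, the bands below are
taken to be $\mathbb R$. The local sample size is measured by
\[
\ell:=\min(n,Nr)/M,\qquad\bar\ell:=\min(\bar\kappa n,Nr)/M\le\bar\kappa\ell .
\]

\begin{theorem}[Data-driven confidence band]\label{thm:data}
Consider any CPRF with $N\ge1$, $1\le r\le n$ and $\ell\ge n^\gamma$. Assume
\eqref{eq:hetero} and that $b_{k,N}$, $\tau^2/\ell$ and $\ell\tau^{2-2q}$ are
negligible.
\begin{enumerate}
\item[(i)] If $k\bar\ell\,b_{k,N}^2\to0$, the band
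$\tilde m\pm\hat c(\beta)\hat v$ covers $m$ on $[0,1]^p$ with probability tending
to $1-\beta$, uniformly in $m\in\HH$.
\item[(ii)] Without this condition, the band
$\tilde m\pm(\hat c(\beta)\hat v+C_H\hat b)$ covers $m$ with probability at least
$1-\beta-o(1)$, uniformly in $m\in\HH$.
\item[(iii)] For the Ehrenfest CPRF with $r\asymp n$,
$2^k\asymp(n/\log n)^{p/(p+2\alpha)}$ and any $N\ge1$, the maximal radius of the
band in (ii) is $O_\P((\log n/n)^{\alpha/(p+2\alpha)})$.
\end{enumerate}
\end{theorem}

The level $\tau=\sqrt\ell\,e^{-\sqrt{\log n}}$ is allowed for every $q>2$, so $q$
need not be known. If $n^{2/q}/\ell$ is negligible, we may take $\tau=n^{1/q}$.
Then w.h.p.\ no response is truncated, and the theorem also holds with
$\tau=\infty$. For the Ehrenfest CPRF $b_{k,N}$ is always negligible, and for
$Nr\ge n$ the condition in (i) is the depth condition of Corollary~\ref{cor:ehr}.
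The band in (ii) requires $\alpha$ and $C_H$.

\appendix

\section{Distribution of $\mathbf S_k$}\label{app:S}

In this appendix the forest is balanced. Let $\mathcal A$ be the set of dyadic
boxes of volume $1/M$, so that $\#\mathcal A\le(k+1)^{p-1}M$. If $W$ is Gaussian
white noise with control measure $P$, we can write
\[
G(x)=\Psi_k(x)^{-1/2}\sum_s\pi_s\frac{W(A_s(x))}{P(A_s(x))}.
\]
Fix $0<\delta<1/(8p)$ and put $t_-:=\lceil k/p-\delta k\rceil$ and
$t_+:=\lfloor k/p+\delta k\rfloor$. A shape is \emph{typical} if
$t_-\le s_l\le t_+$ for all $l$. The $L:=2^{pt_-}$ dyadic cubes of side
$2^{-t_-}$ are called \emph{blocks}. Each consists of $d:=2^{p(t_+-t_-)}$ cubes of
side $2^{-t_+}$. For large $k$,
\begin{equation}\label{eq:Ld}
2^{(1-p\delta)k}\le L\le2^k,\qquad d\le2^{2p\delta k},\qquad
Ld\le2^{(1+p\delta)k}.
\end{equation}
Let $G^\delta$ be obtained from $G$ by summing over typical shapes only and
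rescaling to unit variance. A box of typical shape lies in one block. Hence the
restrictions of $G^\delta$ to different blocks are independent, and each takes at
most $d$ values.

The other shapes have exponentially small total weight, while
$\max_{A\in\mathcal A}|W(A)|/P(A)=O_\P(\sqrt{kM})$ and $\Psi_k\asymp M/\kappa$.
So $\nm{G-G^\delta}$ is negligible. By (G3) of Appendix~\ref{app:tools}, replacing
$G$ by $G^\delta$ changes the probabilities considered below by $o(1)$.

\begin{lemma}\label{lem:tail}
Let $Q(y)=\P(\max_iZ_i>y)$ for finitely many jointly Gaussian standard normal
variables $Z_i$. For $y,t\ge0$ and $z:=\bar\Phi^{-1}(Q(y))$,
\[
e^{(z-t)t}\le Q(y-t)/Q(y)\le e^{(y+1)t}.
\]
\end{lemma}

\begin{proof}
The hazard rate $\phi/\bar\Phi$ is increasing. At $y$ it is at least $y$, and at
most $y+1$ if $y\ge0$. The maximum is a $1$-Lipschitz function of a standard
Gaussian vector, so (G4) gives $Q(y-t)\ge\bar\Phi(z-t)$ and thus the lower bound.

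For the upper bound we use the form of the density of a Gaussian maximum, as in
\citet{CCK2015}. We may assume that the correlations satisfy $\rho_{ij}<1$ for
$i\ne j$. Conditioning on the maximal coordinate gives
$Q(y)=\int_y^\infty\phi(u)H(u)\,du$ with
\[
H(u)=\sum_i\P\big(Z_j-\rho_{ij}Z_i\le(1-\rho_{ij})u\ \text{ for all }j\ne i\big).
\]
As $H$ is nondecreasing, so is $Q/\bar\Phi$. Therefore
$Q(y-t)/Q(y)\le\bar\Phi(y-t)/\bar\Phi(y)\le e^{(y+1)t}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gumbel}]
The supremum $\nm{G^\delta}$ dominates the maximum of $L$ independent standard
normal variables, and it is the maximum modulus of at most $Ld$ standard normal
variables. By \eqref{eq:Ld}, and since $\delta$ is arbitrary,
$\mathbf S_k/u_k\to1$ in probability. Hence $u:=c_k(\beta)$ satisfies
$u/u_k\to1$.

For a block $B$ let $Q_B(y):=\P(\sup_B|G^\delta|>y)$ and
$Q_B^+(y):=\P(\sup_BG^\delta>y)$. Let $Q$ be either function and $|y-u|\le2$.
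Then $\bar\Phi(y)\le Q(y)\le2d\bar\Phi(y)\to0$. As $2\log d\le2p\delta u_k^2$, the
number $z=\bar\Phi^{-1}(Q(y))$ satisfies $z^2\ge(1-2p\delta-o(1))u_k^2$. For large
$n$ and all $|t|\le2$, Lemma~\ref{lem:tail} now gives
\begin{equation}\label{eq:ratio}
Q(u-t)=Q(u)\exp(\vartheta u_kt)\quad\text{for some }\vartheta=\vartheta(Q,t)
\text{ with }|\vartheta-1|\le3p\delta .
\end{equation}
By independence,
$-\log\P(\nm{G^\delta}\le u-t)=(1+o(1))\sum_BQ_B(u-t)$. For $t=0$ this shows
$\sum_BQ_B(u)\to\Lambda:=-\log(1-\beta)$. Now take $t=-y/u_k$, apply
\eqref{eq:ratio}, and let first $n\to\infty$ and then $\delta\to0$.
\end{proof}

The next result describes how a bias changes the coverage.

\begin{prop}[Coverage under a shift]\label{prop:cosh}
Let $f_X$ be Lipschitz. Then $f_X(x)\Psi_k(x)/(nv_n^2)-1$ is uniformly negligible.
Let $g=g_n$ be measurable functions with $\nm g\le1$ and
$\sup_n\int e^{3u_k|g|}\,dx<\infty$. Suppose that, for every sufficiently small
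$\delta$, the maximal oscillation of $g$ over a block is $o(k^{-1/2})$. Then
\[
\P\big(\nm{G+g}\le c_k(\beta)\big)=(1-\beta)^{\int\cosh(u_kg(x))\,dx}+o(1).
\]
\end{prop}

\begin{proof}
For $A=A_s(x)$ and $A'=A_{s'}(y)$ the Lipschitz property gives
\[
\frac{P(A\cap A')}{P(A)P(A')}=\frac{M^2\vol(A\cap A')}{\sqrt{f_X(x)f_X(y)}}
+O\big(M(\dia(A)+\dia(A'))\big).
\]
Average over $s$ and $s'$. The expected diameter is exponentially small in $k$ and
$\Psi_k\asymp M/\kappa$. This proves the first claim. It also shows that the
covariance of $G$ differs negligibly from the one under the uniform design. By
(G2) we may therefore take $G$ to be the process of the uniform design. Then
$u=c_k(\beta)$ still satisfies $\P(\nm G\le u)\to1-\beta$, and $Q^+=Q_B^+$ is the
same for all blocks. By (G3) we may replace $g$ on each block $B$ by one of its
values $g_B$.

If $G^\delta+g_B$ exceeds $u$ somewhere in $B$ and falls below $-u$ elsewhere in
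$B$, then $G^\delta(x)-G^\delta(y)>2u$ for one of at most $d^2$ pairs. The
covariances are nonnegative, so this has probability at most
$d^2\bar\Phi(\sqrt2u)\le d^2e^{-u^2}$. By \eqref{eq:Ld}, $Ld^2e^{-u^2}\to0$.
Consequently
\[
-\log\P(\nm{G^\delta+g}\le u)
=(1+o(1))\sum_B\big(Q^+(u-g_B)+Q^+(u+g_B)\big)+o(1).
\]
The case $g=0$ shows $2LQ^+(u)\to\Lambda$. By \eqref{eq:ratio} and
$|e^{\vartheta y}-e^y|\le3p\delta e^{3|y|}$, the right-hand side equals
$\Lambda\int\cosh(u_kg)\,dx+O(\delta)+o(1)$. Let $\delta\to0$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof strategy for Theorem~\ref{thm:main}}

Every function of $x$ that is built from cells is constant on the $2^{kp}\le n^p$
dyadic cubes of side $2^{-k}$. Bernstein's inequality, in the form given in
Appendix~\ref{app:tools}, therefore yields bounds that are uniform in $x$. It also
shows $c_k(\beta)\lesssim\sqrt k$ for every CPRF, when applied in its Gaussian
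form, that is, as a union bound for $G$.

Let $n_A:=\#\{i:X_i\in A\}$, and write $\bar\eps_A$, $\overline{\eps^2}_A$ and
$\bar m_A$ for the means of $\eps_i$, $\eps_i^2$ and $m(X_i)$ over $X_i\in A$.
W.h.p.
\begin{equation}\label{eq:design}
|n_{A\cap A'}-nP(A\cap A')|\lesssim\sqrt{k\lambda}\qquad
\text{for all }A,A'\in\mathcal A .
\end{equation}
We work on this event. In particular $c_X\lambda/2\le n_A\le2C_X\lambda$. In sums
over $s$, the letter $A$ stands for $A_s(x)$. The weights
$w_i^\circ(x):=\sum_s\pi_s\I\{X_i\in A\}/n_A$ sum to one and satisfy
\begin{equation}\label{eq:cov}
w_i^\circ(x)\lesssim\frac1\lambda,\qquad
\sum_iw_i^\circ(x)w_i^\circ(y)
=\frac1n\E[K_k(x,X)K_k(y,X)]+O(\sqrt k\,\lambda^{-3/2}).
\end{equation}
Indeed, the sum on the left equals
$\sum_{s,s'}\pi_s\pi_{s'}n_{A\cap A'}/(n_An_{A'})$ with $A'=A_{s'}(y)$. The
remainder is a negligible multiple of $v_n^2$.

Given the data, a subsample misses $A$ with probability
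\[
e_A:=\prod_{t=0}^{r-1}\Big(1-\frac{n_A}{n-t}\Big)_+\le e^{-rn_A/n}.
\]
Given that it contains $\nu\ge1$ points of $A$, these form a uniformly chosen
subset of the $n_A$ points. Split $h_j=h_j^{(m)}+h_j^{(\eps)}$ according to
$Y_i=m(X_i)+\eps_i$. We obtain the exact identities
\begin{equation}\label{eq:identity}
\E[h_j^{(m)}(x)\mid\text{data}]=\sum_s\pi_s(1-e_A)\bar m_A,\qquad
\E[h_j^{(\eps)}(x)\mid\text{data}]=\sum_s\pi_s(1-e_A)\bar\eps_A .
\end{equation}

Call a tree \emph{deficient} if one of its cells contains fewer than $c_X\mu/4$
points of its subsample. By the Chernoff bound there is a constant $C_0$ such
that, for $\mu\ge C_0k$ and given the design, a tree is deficient with probability
at most $n^{-p-3}$ and $e_A\le n^{-2}$. By Markov's inequality, w.h.p.
\begin{equation}\label{eq:deficient}
\text{if }\mu\ge C_0k,\text{ at most }Nn^{-2}\text{ trees are deficient.}
\end{equation}
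For $\mu<C_0k$, \eqref{eq:design} gives $rn_A/n\ge c_X\mu-o(1)$. In both cases
\begin{equation}\label{eq:eA}
e_A\lesssim e^{-c_X\mu}+n^{-2}.
\end{equation}

To separate the large errors, take a small $\eta>0$ and put
$\tau_0:=\sqrt\lambda\,n^{-\eta}$, $\mathcal J:=\{i:|\eps_i|>\tau_0\}$ and
$a_0:=\E[\eps\I\{|\eps|\le\tau_0\}]$. Write $\eps_i=\eps_i'+\eps_i''+a_0$ with
$\eps_i'':=\eps_i\I\{i\in\mathcal J\}$. The $\eps_i'$ are centered and bounded by
$2\tau_0$. The following three results are proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:large}
Assume \eqref{T} and let $\eta$ be sufficiently small. Then
$\E\#\mathcal J\le n^{2q\eta}$ for large $n$, and $a_0/v_n$ and
$\var(\eps_1')-\sigma^2$ are negligible. W.h.p.\ no $A\in\mathcal A$ contains two
points $X_i$ with $i\in\mathcal J$, and for all $A\in\mathcal A$
\begin{equation}\label{eq:good}
\max_i|\eps_i|\le\eps_*:=\sqrt{k\lambda/\kappa},\qquad
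|\bar\eps_A|+|\bar\eps'_A|\lesssim\sqrt{k/\lambda},\qquad
\overline{\eps^2}_A\lesssim k.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:MC}
Under \eqref{T} and \eqref{N},
\[
\sup_x\Big|\frac1N\sum_jh_j^{(\eps)}(x)-\sum_s\pi_s(1-e_A)\bar\eps_A\Big|
=o_\P(v_n/\sqrt k).
\]
\end{lemma}

\begin{prop}\label{prop:gauss}
Assume \eqref{T} and put
$T(x):=(\sigma^2\Psi_k(x)/n)^{-1/2}\sum_s\pi_s\bar\eps_A$. Let $g=g_n$ be
deterministic with $\nm g\le1$. Let $R$ and $\hat c$ be random with
$\nm R+|\hat c-c_k(\beta)|=o_\P(k^{-1/2})$. Then
\[
\P(\nm{T+g+R}\le\hat c)=\P(\nm{G+g}\le c_k(\beta))+o(1).
\]
\end{prop}

By \eqref{eq:sigma}, the choice $\hat c=c_k(\beta)\hat\sigma/\sigma$ is allowed.

\subsection{Proofs for Section~\ref{sec:bands}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{E} implies $\mu\to\infty$. For $m\in\HH$,
\[
\Big|\frac1N\sum_jh_j^{(m)}(x)-m(x)\Big|
\le\frac{C_H}N\sum_j\dia(A_k(x,\omega_j))^\alpha+\frac{C_H}N\#\{j:\nu_j(x)=0\}.
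\]
W.h.p.\ the first term is $O(b_{k,N})$ by Bernstein's inequality. If
$\mu\ge C_0k$, the second term is $O(n^{-2})$ by \eqref{eq:deficient}. Otherwise it
is $O(e^{-c_X\mu}+k/N)$, and \eqref{N} gives
$k/N\lesssim k^2/(N\mu)\lesssim v_n^2$. By \eqref{B} and \eqref{E} both terms are
$o_\P(v_n/\sqrt k)$. So is $\sum_s\pi_se_A\bar\eps_A$, by \eqref{eq:eA} and
\eqref{eq:good}. With Lemma~\ref{lem:MC},
\[
\hat m_N(x)-m(x)=\sum_s\pi_s\bar\eps_A+o_\P(v_n/\sqrt k)
\]
uniformly in $x$ and $m$. Apply Proposition~\ref{prop:gauss} with $g=0$. The law
of $\mathbf S_k$ is continuous, so $\P(\mathbf S_k\le c_k(\beta))=1-\beta$.
\end{proof}

For Theorem~\ref{thm:iff} we need a closer look at the bias. Let $E_sm(x)$ be the
Lebesgue mean of $m$ over $A_s(x)$, let $H_m$ be the $\alpha$-H\"older constant of
$m$, and put $Dm:=m-\sum_s\pi_sE_sm$.

\begin{lemma}\label{lem:bias}
For the uniform CPRF, every $\alpha$-H\"older $m$ and every $t\in\mathbb R$,
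\[
\int e^{tDm}\,dx\le\exp(p^2t^2H_m^2\tilde b_k^2/2).
\]
The oscillation of $Dm$ over a block is $O(H_m2^{-\alpha t_-})$. There is an
$\alpha$-H\"older function $m_0$, not depending on $k$, with
$\int(Dm_0)^2\,dx\gtrsim\tilde b_k^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Clearly (b) implies (a). Since $N\ge n$ and $r\ge M$, condition \eqref{N} holds.

\emph{Step 1: an expansion.} Assume \eqref{T}. Bernstein's inequality shows that
$N^{-1}\sum_jh_j^{(m)}$ differs from its conditional mean by $O_\P(\sqrt{k/n})$,
which is a negligible multiple of $v_n$. By \eqref{eq:identity} and
Lemma~\ref{lem:MC}, uniformly in $x$,
\begin{equation}\label{eq:exp}
\hat m_N(x)=\sum_s\pi_s(1-e_A)(\bar\eps_A+\bar m_A)+o_\P(v_n/\sqrt k).
\end{equation}
Now assume also \eqref{E}, and let $m=m_n\in\HH$ satisfy
\begin{equation}\label{eq:Hm}
H_m\tilde b_k\lesssim v_n/\sqrt k .
\end{equation}
By \eqref{eq:eA} the factors $1-e_A$ can be dropped from \eqref{eq:exp}. As $f_X$
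is Lipschitz, the conditional mean of $m(X)$ given $X\in A$ is
$E_sm(x)+O(H_m\dia(A)^{1+\alpha})$. W.h.p.\ $\bar m_A$ is within
$O(H_m\dia(A)^\alpha\sqrt{k/\lambda})$ of this mean, for all $A$.

For both forests, $\sum_s\pi_s\dia(A)^\alpha(\dia(A)+\sqrt{k/\lambda})$ is a
negligible multiple of $\tilde b_k$. This follows from Lemma~\ref{lem:char}, using
\eqref{eq:ehr} for the Ehrenfest CPRF and
$\sum_s\pi_s\dia(A)^{1+\alpha}\le p((p-1+2^{-1-\alpha})/p)^k$ for the uniform
CPRF. Propositions~\ref{prop:gauss} and~\ref{prop:cosh} (its first claim) give
\begin{equation}\label{eq:shift}
\Pi_n(m)=\P(\nm{G+g}\le c_k(\beta))+o(1),\qquad
g:=-\frac{\sqrt{f_X}\,Dm}{\sigma v_n},
\end{equation}
where $\nm g\lesssim H_mb_k/v_n\lesssim k^{-1/4}$.

For the uniform CPRF, this $g$ satisfies the assumptions of
Proposition~\ref{prop:cosh}. The exponential moment is bounded by
Lemma~\ref{lem:bias} and \eqref{eq:Hm}. The oscillation over a block is
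$O(2^{-\alpha t_-}/\tilde b_k+2^{-t_-})$. This is exponentially small for small
$\delta$, because $\varrho>2^{-\alpha/p}$ by the inequality of arithmetic and
geometric means. Hence, for the uniform CPRF,
\begin{equation}\label{eq:cosh}
\Pi_n(m)=(1-\beta)^{\int\cosh(u_kg)\,dx}+o(1).
\end{equation}

\emph{Step 2: (c) implies (b).} For the Ehrenfest CPRF this is
Theorem~\ref{thm:main}, since $b_{k,N}\lesssim\tilde b_k$. For the uniform CPRF,
every sequence $m_n\in\HH$ satisfies \eqref{eq:Hm}, and Lemma~\ref{lem:bias} gives
\[
1\le\int\cosh(u_kg)\,dx\le\exp\big(O(k\tilde b_k^2/v_n^2)\big)\to1.
\]
So \eqref{eq:cosh} yields (b).

It remains to show that (a) fails if one of the conditions in (c) fails. We pass
to subsequences without further notice. In Steps 3 and 4 the errors are standard
normal. By \eqref{eq:standing} they satisfy \eqref{T} with any exponent larger
than $2/\gamma$ in place of $q$, so Step 1 applies.

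\emph{Step 3: the subsample size.} Suppose that $\sqrt k\,e^{-c_X\mu}/v_n$ stays
bounded away from zero. Then $\mu\lesssim k$. Choose an admissible design with
$f_X=c_X$ on a set $U$ of positive measure, and let $m$ be a constant $\theta$. By
\eqref{eq:design} and the product formula, $e_Ae^{rP(A)}-1$ is uniformly
negligible. Since $rP(A)=\mu f_X(x)+O(\mu\dia(A))$ and the forest is balanced,
\[
\sum_s\pi_se_A=e^{-\mu f_X(x)}+e^{-c_X\mu}\rho_n(x)
\]
with $\nm{\rho_n}$ negligible. We insert this into \eqref{eq:exp}.

If $e^{-c_X\mu}>kv_n$, take $\theta=C_H$ and a fixed $x\in U$. The noise at $x$ is
$O_\P(v_n)$ by \eqref{eq:cov}, the bias is at least of order $kv_n$, and the radius
is $O_\P(\sqrt k\,v_n)$. Thus $\Pi_n(m)\to0$.

If $e^{-c_X\mu}\le kv_n$, then $\sum_s\pi_se_A\bar\eps_A$ is a negligible multiple
of $v_n$. Take $\theta=\theta_0v_ne^{c_X\mu}/\sqrt k$, with a constant
$\theta_0>0$ so small that $\theta\le C_H$. Propositions~\ref{prop:gauss}
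and~\ref{prop:cosh} apply to $g=-\theta\sqrt{f_X}\,e^{-\mu f_X}/v_n$. Here
$u_k|g|$ is bounded, and it equals a positive constant on $U$. Hence
$\limsup\Pi_n(m)<1-\beta$.

\emph{Step 4: the depth.} By Step 3 we may assume \eqref{E}. Suppose that
$\sqrt k\,\tilde b_k/v_n$ stays bounded away from zero, and take the uniform
design. Put $\theta:=\theta_0v_n/(\sqrt k\,\tilde b_k)$. For small $\theta_0>0$ the
functions $m$ below belong to $\HH$ and satisfy \eqref{eq:Hm}.

For the uniform CPRF let $m=\theta m_0$. By Lemma~\ref{lem:bias},
$\int\cosh(u_kg)\,dx\ge1+\frac12u_k^2\int g^2\,dx\ge1+c$ for some $c>0$. So
\eqref{eq:cosh} contradicts (a).

For the Ehrenfest CPRF let $j=\lceil k/p+C_E\rceil$ and
$m(x)=\theta2^{-\alpha j}\sin(2\pi2^jx_1)$. By \eqref{eq:ehr}, $E_sm=0$ whenever
$\pi_s>0$, and $G$ is constant on the dyadic cubes of side $2^{-j}$. On each of
these cubes $m$ attains both of its extreme values. Therefore
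\[
\nm{G+g}=\mathbf S_k+\theta2^{-\alpha j}/v_n\ge\mathbf S_k+c/u_k
\]
for some $c>0$. By \eqref{eq:shift} and Proposition~\ref{prop:gumbel},
$\limsup\Pi_n(m)\le(1-\beta)^{\exp(c)}<1-\beta$.

\emph{Step 5: the moments.} Suppose that $n^{1/q}/\sqrt{kn\V}$ is unbounded.
Choose increasing sample sizes $n_l\ge4^l$ at which this ratio is at least $8^l$.
Put $a_l:=4^{-l}n_l^{1/q}$ and $p_l:=2^l/n_l$. Let $\P(\Gamma=l)=p_l$ for $l\ge1$
and $\Gamma=0$ otherwise. Let $\zeta$ be uniform on $[1,2]$ and $\xi$ a random
sign, all three independent. Put $\eps:=\xi\zeta a_\Gamma$ if $\Gamma\ge1$ and
$\eps:=0$ otherwise. Since $\sum_lp_la_l^q<\infty$, this law is admissible. Take
the uniform design, $m=0$ and $n=n_l$.

As $n_lp_l\to\infty$, w.h.p.\ there is a first index $i$ with $\Gamma_i=l$. It is
independent of the design and the trees. Let $J_i:=\{j:i\in I_j\}$. By the
Cauchy--Schwarz inequality, the weight of $Y_i$ in $\hat m_N(X_i)$ is
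\[
w:=\frac1N\sum_{j\in J_i}\frac1{\nu_j(X_i)}
\ge\frac{(\#J_i)^2}{N\sum_{j\in J_i}\nu_j(X_i)}.
\]
W.h.p.\ $\#J_i\ge Nr/(2n)$, and the sum in the denominator has mean
$(Nr/n)(1+(r-1)/M)\le2\mu Nr/n$. Hence $1/w=O_\P(\lambda)$. Given everything except
$\zeta_i$, the value $\hat m_N(X_i)$ is uniform on an interval of length $wa_l$.
W.h.p.\ the radius of the band is at most $C\sqrt k\,v_n$ for a constant $C$.
Since
\[
\frac{\sqrt k\,v_n}{wa_l}=O_\P\Big(\frac{\sqrt{kn\V}}{a_l}\Big)=O_\P(2^{-l}),
\]
the probability that the band covers $m(X_i)=0$ tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:data}}

\emph{Step 1: the weights.} Put $N_*:=N\min(1,\mu)$. We claim that w.h.p.,
uniformly in $x$,
\begin{equation}\label{eq:weights}
\#J(x)\gtrsim N_*,\qquad\max_iw_i(x)\lesssim k^2/\ell,\qquad
\hat b(x)\lesssim b_{k,N},\qquad\#\{i:w_i(x)>0\}\lesssim\bar\ell .
\end{equation}
Given the design and the cell, $\nu_j(x)\ge1$ has probability of order
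$\min(1,\mu)$. W.h.p.\ every index $i$ lies in $O(Nr/n+k)$ of the subsamples.

If $\mu<C_0k$, then $N_*\gtrsim N\mu/k\ge n^\gamma/k$. Bernstein's inequality gives
$\#J(x)\gtrsim N_*$, and thus
$w_i(x)\lesssim(Nr/n+k)k/(N\mu)\lesssim k^2/\ell$. If $\mu\ge C_0k$, then
\eqref{eq:deficient} gives $\#J(x)\ge N/2$ and
\begin{equation}\label{eq:weights2}
w_i(x)\lesssim\frac{\min(N,Nr/n+k)}{N\mu}+n^{-2}
\lesssim\min\Big(\frac1\mu,\frac k\ell\Big).
\end{equation}
This proves the first two claims. The third follows because the sum in $\hat b(x)$
is $O(N_*b_k+k\bar b_k)$ by Bernstein's inequality.

The number of positive weights is at most
$\sum_{\pi_s>0}n_{A_s(x)}\lesssim\bar\kappa\lambda$. It is also at most
$\sum_j\nu_j(x)$. This sum is $O(N\mu)$ by the Chernoff bound, since
$\E[e^{\nu_j(x)}\mid\text{design}]\le e^{4C_X\mu}$ and $N\mu\ge n^\gamma$. From now
on we condition on a design and trees for which these bounds hold.

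\emph{Step 2: the stochastic error.} Put $m_i^\tau:=\E[Y_i^\tau\mid X_i]$,
$\xi_i:=Y_i^\tau-m_i^\tau$ and $\sigma_i^2:=\E[\xi_i^2\mid X_i]$. The assumptions
imply $\tau\to\infty$, and for $\tau\ge2C_H$ we have
$|Y_i-Y_i^\tau|\le|\eps_i|\I\{|\eps_i|>\tau/2\}$. By \eqref{eq:hetero},
\[
|m_i^\tau-m(X_i)|\lesssim\tau^{1-q},\qquad\sigma_i^2\asymp1,\qquad
|\xi_i|\le2\tau.
\]
Let $v(x)^2:=\sum_iw_i(x)^2\sigma_i^2$ and $a_i(x):=w_i(x)/v(x)$. The weights sum
to one, so \eqref{eq:weights} gives $1/\bar\ell\lesssim v(x)^2\lesssim k^2/\ell$.
Hence $\Delta:=2\tau\max_{i,x}a_i(x)\lesssim\tau k^2\sqrt{\bar\kappa/\ell}$ is
negligible. With $\tilde T(x):=\sum_ia_i(x)\xi_i$ we have
\begin{equation}\label{eq:dec}
\big|\tilde m(x)-m(x)-v(x)\tilde T(x)\big|\le C_H\hat b(x)+v(x)\rho_n,
\end{equation}
where $\rho_n\lesssim\tau^{1-q}\sqrt{\bar\ell}$ is negligible. By (G1), the
distribution function of $\nm{\tilde T}$ is uniformly within $o(1)$ of the
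distribution function $F$ of $\sup_x|\sum_ia_i(x)\sigma_iZ_i|$. In particular
$\nm{\tilde T}=O_\P(\sqrt k)$. So $\nm{\tilde m-m}$ is negligible, and so is
$\chi:=\max_i|\hat\eps_i-\xi_i|$.

\emph{Step 3: the bootstrap.} The terms of
$\sum_ia_i(x)a_i(y)(\xi_i^2-\sigma_i^2)$ are bounded by $\Delta^2$, and their
variances sum to at most $\Delta^2$. This sum is therefore uniformly negligible. By
the Cauchy--Schwarz inequality,
\[
\sum_ia_i(x)a_i(y)|\hat\eps_i^2-\xi_i^2|
\le\chi\sum_ia_i(x)a_i(y)(2|\xi_i|+\chi)=O_\P(\chi+\chi^2)
\]
uniformly. Thus $\nm{\hat v/v-1}$ is negligible, and so is the difference between
the covariance of the multiplier process and that of $\tilde T$. By (G2), for each
small $\epsilon>0$, w.h.p.
\[
F^{-1}(1-\beta-\epsilon)\le\hat c(\beta)\le F^{-1}(1-\beta+\epsilon)
\lesssim\sqrt k .
\]
Together with Step 2 and (G3), this shows
$\P(\nm{\tilde T}\le\hat c(\beta)+R)\to1-\beta$ for any random variable
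$R=o_\P(k^{-1/2})$.

\emph{Step 4: conclusion.} Part (ii) now follows from \eqref{eq:dec}. So does (i),
because there $\nm{\hat b/v}\lesssim b_{k,N}\sqrt{\bar\ell}=o(k^{-1/2})$. In (iii)
we have $\mu\asymp\lambda\gg k$, and \eqref{eq:weights2} gives
$v(x)^2\lesssim\max_iw_i(x)\lesssim M/n$. The radius is thus
$O_\P(\sqrt{kM/n}+M^{-\alpha/p})$, which is the claimed rate. \qed

\subsection{Proof of Lemma~\ref{lem:char}}\label{app:char}

Since $\sum_l\max(s_l,s_l')=k+\frac12\sum_l|s_l-s_l'|$,
\[
\frac1\kappa=\sum_{s,s'}\pi_s\pi_{s'}2^{-\sum_l|s_l-s_l'|/2}.
\]
This is at most one and at least $\sum_s\pi_s^2\ge1/\bar\kappa$. By
$2\pi_s\pi_{s'}\le\pi_s^2+\pi_{s'}^2$ it is also $O(\sum_s\pi_s^2)$. The bound on
$b_k$ holds because $\min_ls_l\le k/p$. The claims for the Ehrenfest CPRF follow
from \eqref{eq:ehr}.

The uniform CPRF is balanced by Hoeffding's inequality. Stirling's formula gives
$\max_s\pi_s\lesssim k^{-(p-1)/2}$, and by Chebyshev's inequality half of the mass
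of $\pi$ sits on $O(k^{(p-1)/2})$ shapes. Hence
$\sum_s\pi_s^2\asymp k^{-(p-1)/2}$. Next,
$2^{-\alpha s_1}\le\dia(A_s(x))^\alpha\le\sum_l2^{-\alpha s_l}$ and
$\E2^{-\alpha S_1}=\varrho^k$ give $b_k\asymp\varrho^k$. Finally, let $S^*$ be
binomial with parameters $k$ and $2^{-\alpha}/(p\varrho)$. Then
\[
2^{-\alpha j}\P(S_1\le j)=\varrho^k\sum_{i\le j}2^{-\alpha(j-i)}\P(S^*=i).
\]
Keeping only $i=j$ for the lower bound and using Young's convolution inequality
for the upper bound, we get
$\tilde b_k^2\asymp\varrho^{2k}\sum_i\P(S^*=i)^2\asymp k^{-1/2}\varrho^{2k}$. \qed

\subsection{Proofs of the auxiliary results}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Both forms of \eqref{T} imply $n^{2/q}\lesssim k\lambda/\kappa$. By Markov's
inequality, $\E\#\mathcal J\lesssim n\tau_0^{-q}\lesssim k^{q/2}n^{q\eta}$.
Moreover
\[
|a_0|/v_n\lesssim\tau_0^{1-q}/v_n=\sqrt\kappa\,\lambda^{1-q/2}n^{(q-1)\eta},
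\qquad|\var(\eps_1')-\sigma^2|\lesssim\tau_0^{2-q}.
\]
Both are negligible for small $\eta$, as $\lambda\ge n^\gamma$. The set
$\mathcal J$ is independent of the design. So some box contains two of its points
with probability $O(n^{4q\eta}\bar\kappa_0/M)$, where
$\bar\kappa_0=(k+1)^{p-1}$. This tends to zero for small $\eta$.

The moment assumption gives $\max_i|\eps_i|=o_\P(n^{1/q})=o_\P(\eps_*)$. By
Bernstein's inequality, w.h.p.\ $|\bar\eps_A'|\lesssim\sqrt{k/\lambda}$ for all
$A$, and the errors with $i\notin\mathcal J$ contribute $O(1)$ to
$\overline{\eps^2}_A$. A single large error contributes at most
$\eps_*/n_A\lesssim\sqrt{k/\lambda}$ to $|\bar\eps_A|$ and at most
$\eps_*^2/n_A\lesssim k$ to $\overline{\eps^2}_A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:MC}]
Condition on data satisfying \eqref{eq:design} and \eqref{eq:good}, and write
$h=h_1^{(\eps)}(x)$ and $\nu=\nu_1(x)$. Given the cell $A$ and $\nu\ge1$, the
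variable $h$ is the mean of $\nu$ draws without replacement from the errors in
$A$. Its second moment is at most
$\bar\eps_A^2+\overline{\eps^2}_A/\nu\lesssim k/\nu$. Comparison with the binomial
distribution (Appendix~\ref{app:tools}) gives
\[
\E\Big[\frac{\I\{\nu\ge1\}}\nu\Bigm|A\Big]
\le\E\Big[\frac2{1+\nu}\Bigm|A\Big]\le\frac{2n}{(r+1)n_A}\lesssim\frac1\mu .
\]
Hence $\E h^2\lesssim k/\mu$.

Let $h_*:=C(k/\sqrt\mu+k\eps_*/\mu)$ with a large constant $C$. If $\mu<C_0k$, then
$|h|\le\eps_*\le h_*$. Otherwise $\nu\ge c_X\mu/4$ unless the tree is deficient,
and Bernstein's inequality for the $\nu$ draws gives $\P(|h|>h_*)\le2n^{-p-3}$.
Summing over the at most $n^p$ relevant points $x$ and using $|h|\le\eps_*$, we see
that the values above $h_*$ contribute $O_\P(n^{-2})$ uniformly in $x$, both to the
average over the trees and to its mean.

We apply Bernstein's inequality over the trees to $h\I\{|h|\le h_*\}$. With
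$z_n:=N\mu/(k^3\lambda\kappa)$, which tends to infinity by \eqref{N}, the resulting
bound is of order
\[
\frac k{\sqrt{N\mu}}+\frac{k^2\sqrt\mu}{N\mu}+\frac{k^2\eps_*}{N\mu}
\le\frac{v_n}{\sqrt{kz_n}}+\frac{v_n}{kz_n}+\frac{v_n}{\sqrt k\,z_n},
\]
where we used $\mu\le\lambda$ and $\kappa\ge1$. The claim follows from
\eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Define $T'$ and $T''$ like $T$, with $\eps'$ and $\eps''$ in place of $\eps$. By
Lemma~\ref{lem:large}, $\nm{T-T'-T''}$ is negligible. Given the design, $T'$ is a
sum of independent centered terms of size
$O(\tau_0/(\lambda v_n))=O(\sqrt\kappa\,n^{-\eta})$. By \eqref{eq:cov} its
covariance differs negligibly from that of $G$. The event $\{\nm{T'+g}\le y\}$ is a
rectangle in the at most $n^p$ values of $T'$. So (G1) and (G2) give
\begin{equation}\label{eq:Tprime}
\sup_y\big|\P(\nm{T'+g}\le y)-\P(\nm{G+g}\le y)\big|\to0 .
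\end{equation}
W.h.p.\ each cell contains at most one large error, so that
\begin{equation}\label{eq:Tlarge}
\nm{T''}\lesssim\frac{\max_i|\eps_i|}{\lambda v_n}
=o_\P\Big(\frac{n^{1/q}}{\sqrt{n\V}}\Big).
\end{equation}
Under the second form of \eqref{T} this is $o_\P(k^{-1/2})$, and \eqref{eq:Tprime}
and (G3) finish the proof.

Now let the forest be balanced, so that \eqref{eq:Tlarge} only gives
$\nm{T''}=o_\P(u_k)$. Let $\mathcal R$ be the union of the blocks that contain some
$X_i$ with $i\in\mathcal J$. Outside $\mathcal R$ only non-typical shapes
contribute to $T''$, so $T''$ is uniformly negligible there. We claim that w.h.p.
\begin{equation}\label{eq:onR}
\sup_{\mathcal R}|T'|\le u_k/2+1 .
\end{equation}
By \eqref{eq:good}, the non-typical shapes contribute negligibly to $T'$. The sum
$V(x):=\sum_{s\text{ typical}}\pi_s\bar\eps'_A$ takes at most $d$ values on a
block. Choose $c_1>0$ with $\Psi_k/n\ge c_1^2v_n^2$. Condition on the design and on
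$i\in\mathcal J$. Then $\eps_i'=-a_0$, while the other errors keep their joint law.
By \eqref{eq:cov}, $V(x)$ has variance $O(\sigma^2v_n^2)$ and terms of size
$O(\tau_0/\lambda)$. For large $n$, Bernstein's inequality bounds the conditional
probability of $|V(x)|>c_1\sigma v_nu_k/2$ by $2e^{-c_2k}$, where $c_2>0$ does not
depend on $\delta$ or $\eta$. A union bound over $i$ and over the block of $X_i$
shows that \eqref{eq:onR} fails with probability at most
\[
2d\,e^{-c_2k}\,\E\#\mathcal J+o(1)
\le2\cdot2^{(2p\delta+2q\eta/\gamma)k}e^{-c_2k}+o(1).
\]
This tends to zero if $\delta$ and $\eta$ are small enough.

By Proposition~\ref{prop:gumbel}, $c_k(\beta)/u_k\to1$. So w.h.p.\ both $|T'+g|$
and $|T+g+R|$ stay below $c_k(\beta)-1$ on $\mathcal R$. Outside $\mathcal R$ they
differ by $o_\P(k^{-1/2})$. Hence there are numbers $t_n=o(k^{-1/2})$ such that, up
to an event of probability $o(1)$,
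\[
\{\nm{T'+g}\le c_k(\beta)-t_n\}\subset\{\nm{T+g+R}\le\hat c\}
\subset\{\nm{T'+g}\le c_k(\beta)+t_n\}.
\]
Apply \eqref{eq:Tprime} and (G3) once more.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Let $E^l_j$ average in the variable $x_l$ over dyadic intervals of length
$2^{-j}$, and put $\Delta^l_j:=E^l_{j+1}-E^l_j$. These operators commute, and
$E_s=E^1_{s_1}\cdots E^p_{s_p}$. Telescoping first over the coordinates and then
over the scales gives
\[
Dm=\sum_{l=1}^p\sum_{j\ge0}\Delta^l_jm_{l,j},\qquad
m_{l,j}:=\sum_{s:\,s_l\le j}\pi_sE^1_{s_1}\cdots E^{l-1}_{s_{l-1}}m .
\]
In the variable $x_l$, the function $m_{l,j}$ has H\"older constant at most
$H_m\P(S_1\le j)$. Hence $|\Delta^l_jm_{l,j}|\le H_m2^{-\alpha j}\P(S_1\le j)$. For
fixed $l$ and fixed other variables, the $\Delta_j^lm_{l,j}$ are martingale
differences in $j$. The Azuma--Hoeffding bound yields
$\int\exp(t\sum_j\Delta^l_jm_{l,j})\,dx\le\exp(t^2H_m^2\tilde b_k^2/2)$. H\"older's
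inequality over $l$ proves the first claim.

If $x$ and $y$ lie in the same block, then for every $s$ the box $A_s(y)$ is a
translate of $A_s(x)$ by a vector of length at most $\sqrt p\,2^{-t_-}$. This
proves the second claim.

Let $m_0(x)=x_1$ if $\alpha=1$. If $\alpha<1$, let $m_0$ be the Weierstrass
function $\sum_{i\ge0}2^{-\alpha i}\sin(2\pi2^ix_1)$, which is $\alpha$-H\"older.
Then $Dm_0=\sum_j\P(S_1\le j)\Delta^1_jm_0$. The functions
$R_j(x):=\operatorname{sign}\sin(2\pi2^jx_1)$ are orthonormal, and
$\int R_jDm_0=\P(S_1\le j)\int R_jm_0$. For $\alpha=1$ the last integral is
$-2^{-j-2}$. For $\alpha<1$ it is $(2/\pi)2^{-\alpha j}$, because the Fourier
series of $R_j$ contains only odd multiples of the frequency $2^j$. Bessel's
inequality proves the third claim.
\end{proof}

\section{Concentration inequalities and Gaussian approximation}\label{app:tools}

Let $\zeta_i$ be independent with $|\zeta_i|\le a$ and $\sum_i\var(\zeta_i)\le v$.
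Bernstein's inequality states that
\[
\P\Big(\Big|\sum_i(\zeta_i-\E\zeta_i)\Big|>t\Big)
\le2\exp\Big(-\frac{t^2}{2v+4at/3}\Big).
\]
Since $k\asymp\log n$, the deviation is $O(\sqrt{vk}+ak)$ outside an event whose
probability is an arbitrarily high power of $1/n$. For $0\le\zeta_i\le a$, the sum
then lies between half and twice its mean, up to $O(ak)$.

By \citet[Theorem~4]{Hoeffding1963}, the expectation of a continuous convex
function of a sample sum is at most as large under sampling without replacement as
under sampling with replacement. Thus Bernstein and Chernoff bounds apply to the
draws within a subsample. They also apply to sums $\sum_j\psi(I_j,\omega_j)$ over
the trees under both of our sampling schemes. To see this, integrate out the
$\omega_j$ in the moment generating function and apply Hoeffding's theorem to the
population $\log\E e^{t\psi(I,\omega)}$, indexed by the subsets $I$.

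Below, $Z$ is a centered Gaussian vector in $\mathbb R^D$, $D\ge3$, with variances
in $[1/2,2]$. Suprema are over all rectangles $\mathsf R$, and $C$ is an absolute
constant.

\begin{itemize}
\item[(G1)] Let $\zeta_1,\dots,\zeta_n$ be independent centered random vectors
with entries bounded by $a$, whose sum has the covariance matrix of $Z$. Then
$\sup_{\mathsf R}|\P(\sum_i\zeta_i\in\mathsf R)-\P(Z\in\mathsf R)|
\le C(a^2\log^7(Dn))^{1/6}$. This is \citet[Proposition~2.1]{CCK2017} with
$B_n=2a\sqrt n$.
\item[(G2)] If $Z'$ is centered Gaussian and the entries of its covariance matrix
differ from those of $Z$ by at most $a$, then
$\sup_{\mathsf R}|\P(Z'\in\mathsf R)-\P(Z\in\mathsf R)|\le C\sqrt a\log D$
\citep[Proposition~2.1]{CCKK2022}.
\item[(G3)] Moving all faces of a rectangle $\mathsf R$ outwards by $t$ increases
$\P(Z\in\mathsf R)$ by at most $Ct\sqrt{\log D}$. This is Nazarov's inequality, see
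\citet[Lemma~A.1]{CCK2017}.
\item[(G4)] If $F$ is a $1$-Lipschitz function of a standard Gaussian vector and
$\P(F>y)=\bar\Phi(z)$, then $\P(F>y-t)\ge\bar\Phi(z-t)$ for all $t\ge0$. This is
the Gaussian isoperimetric inequality \citep{Borell1975,Sudakov1978}.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem[Armstrong and Koles\'ar(2018)]{Armstrong2018}
Armstrong, T.~B. and Koles\'ar, M. (2018). Optimal inference in a class of
regression models. \emph{Econometrica} 86, 655--683.

\bibitem[Biau(2012)]{Biau2012}
Biau, G. (2012). Analysis of a random forests model. \emph{J. Mach. Learn. Res.}
13, 1063--1095.

\bibitem[Bickel and Rosenblatt(1973)]{Bickel1973}
Bickel, P.~J. and Rosenblatt, M. (1973). On some global measures of the deviations
of density function estimates. \emph{Ann. Statist.} 1, 1071--1095.

\bibitem[Borell(1975)]{Borell1975}
Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space.
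\emph{Invent. Math.} 30, 207--216.

\bibitem[Breiman(2001)]{Breiman2001}
Breiman, L. (2001). Random forests. \emph{Mach. Learn.} 45, 5--32.

\bibitem[Breiman(2004)]{Breiman2004}
Breiman, L. (2004). Consistency for a simple model of random forests. Technical
Report 670, UC Berkeley.

\bibitem[Cattaneo et~al.(2020)]{Cattaneo2020}
Cattaneo, M.~D., Farrell, M.~H. and Feng, Y. (2020). Large sample properties of
partitioning-based series estimators. \emph{Ann. Statist.} 48, 1718--1741.

\bibitem[Chernozhukov et~al.(2014)]{CCK2014}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Anti-concentration and
honest, adaptive confidence bands. \emph{Ann. Statist.} 42, 1787--1818.

\bibitem[Chernozhukov et~al.(2015)]{CCK2015}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and
anti-concentration bounds for maxima of Gaussian random vectors.
\emph{Probab. Theory Related Fields} 162, 47--70.

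\bibitem[Chernozhukov et~al.(2017)]{CCK2017}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and
bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.

\bibitem[Chernozhukov et~al.(2022)]{CCKK2022}
Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central
limit theorem and bootstrap approximations in high dimensions.
\emph{Ann. Statist.} 50, 2562--2586.

\bibitem[Hoeffding(1963)]{Hoeffding1963}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random
variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem[Klusowski(2021)]{Klusowski2021}
Klusowski, J.~M. (2021). Sharp analysis of a simple model for random forests.
\emph{Proc. AISTATS}, PMLR 130, 757--765.

\bibitem[Kock and Preinerstorfer(2023)]{Kock2023}
Kock, A.~B. and Preinerstorfer, D. (2023). A remark on moment-dependent phase
transitions in high-dimensional Gaussian approximations. arXiv:2310.12863.

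\bibitem[Lou and Wu(2017)]{LouWu2017}
Lou, Z. and Wu, W.~B. (2017). Simultaneous inference for high dimensional mean
vectors. arXiv:1704.04806.

\bibitem[Mayala et~al.(2025)]{Mayala2025}
Mayala, M., Scornet, E., Tillier, C. and Wintenberger, O. (2025). Asymptotic
normality of infinite centered random forests -- application to imbalanced
classification. arXiv:2506.08548.

\bibitem[Mentch and Hooker(2016)]{Mentch2016}
Mentch, L. and Hooker, G. (2016). Quantifying uncertainty in random forests via
confidence intervals and hypothesis tests. \emph{J. Mach. Learn. Res.} 17(26),
1--41.

\bibitem[Neumeyer et~al.(2025a)]{NRT}
Neumeyer, N., Rabe, J. and Trabs, M. (2025a). Asymptotic confidence bands for
centered purely random forests. arXiv:2511.13199.

\bibitem[Neumeyer et~al.(2025b)]{NRThist}
Neumeyer, N., Rabe, J. and Trabs, M. (2025b). Asymptotic confidence bands for the
histogram regression estimator. arXiv:2508.12391.

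\bibitem[Peng et~al.(2022)]{Peng2022}
Peng, W., Coleman, T. and Mentch, L. (2022). Rates of convergence for random
forests via generalized U-statistics. \emph{Electron. J. Stat.} 16, 232--292.

\bibitem[Rabe(2025)]{Rabe2025}
Rabe, J. (2025). \emph{Asymptotic confidence bands for centered purely random
forests}. Dissertation, Universit\"at Hamburg.

\bibitem[Ritzwoller and Syrgkanis(2024)]{Ritzwoller2024}
Ritzwoller, D.~M. and Syrgkanis, V. (2024). Order-explicit linearization of
high-dimensional U-statistics. arXiv:2405.07860.

\bibitem[Smirnov(1950)]{Smirnov1950}
Smirnov, N.~V. (1950). On the construction of confidence regions for the density
of distribution of random variables. \emph{Dokl. Akad. Nauk SSSR} 74, 189--191.

\bibitem[Song et~al.(2019)]{Song2019}
Song, Y., Chen, X. and Kato, K. (2019). Approximating high-dimensional
infinite-order U-statistics: statistical and computational guarantees.
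\emph{Electron. J. Stat.} 13, 4794--4848.

\bibitem[Stone(1982)]{Stone1982}
Stone, C.~J. (1982). Optimal global rates of convergence for nonparametric
regression. \emph{Ann. Statist.} 10, 1040--1053.

\bibitem[Sudakov and Tsirelson(1978)]{Sudakov1978}
Sudakov, V.~N. and Tsirelson, B.~S. (1978). Extremal properties of half-spaces for
spherically invariant measures. \emph{J. Soviet Math.} 9, 9--18.

\bibitem[Wager and Athey(2018)]{Wager2018}
Wager, S. and Athey, S. (2018). Estimation and inference of heterogeneous
treatment effects using random forests. \emph{J. Amer. Statist. Assoc.} 113,
1228--1242.

\end{thebibliography}

\end{document}
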